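\documentclass[10pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill $\diamond$\par\bigskip}

\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\E{{\mathcal E}}
\def\T{{\mathcal T}}
\def\CC{{\mathbb C}}
\def\W{\mathsf{W}}
\def\Hom{\mathsf{Hom}}
\def\Fix{\mathsf{Fix}}
\def\tr{\mathop{\mathsf{tr}}\nolimits}
\def\deg{\mathop{\mathsf{deg}}\nolimits}
\def\Ker{\mathop{\mathsf{Ker}}\nolimits}

\begin{document}

\sf

\title{On orderable gradings, conjugacy and versal coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite dimensional algebra has in general no universal covering. We prove that in characteristic zero it always has a largest Galois covering among those whose group is bi-orderable, and that this covering is unique up to isomorphism. This follows from a non-abelian analogue of the conjugacy of maximal tori: any two gradings of a finite linear category by bi-orderable groups have a common refinement, once one of them is moved by an automorphism. Over an algebraically closed field of any characteristic the same results hold for residually torsion-free nilpotent groups, in particular for free groups. We show by an example that they fail for left-orderable groups.
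\end{abstract}

\section{Introduction}

Let $k$ be a field. A $k$-category is a small category with $k$-vector spaces of morphisms and bilinear composition. We call it finite if it has finitely many objects and finite dimensional spaces of morphisms. A finite dimensional algebra is such a category, either with a single object or with one object for each member of a complete set of orthogonal idempotents.

Since the work of Bongartz and Gabriel \cite{boga,ga}, a basic problem of covering theory has been to attach to an algebra one covering from which the others are obtained. The Galois coverings of a $k$-category $\B$ correspond to its connected gradings by groups -- see \cite{gr,CM} -- so the problem asks for a grading which refines all the others up to automorphisms of $\B$. Each presentation by a quiver with relations provides a candidate \cite{gr,MP}, but its group depends heavily on the presentation \cite{buca}.

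The known positive answers restrict the category. Besides the representation-finite case considered in \cite{boga,ga}, Le Meur has treated quivers without double bypass in characteristic zero \cite{le1}, triangular monomial algebras without multiple arrows \cite{le2}, and algebras which are derived equivalent to hereditary ones \cite{le3}. Cibils, Redondo and Solotar \cite{CRS} have introduced universal and versal gradings, and have proved that Schurian generated categories have a universal grading. They have also shown that the Kronecker category has only a versal one, while complex matrix algebras and $k[x]/(x^p)$ in characteristic $p$ have neither -- see \cite{CRS10,CRS}.

In this paper we allow every finite category and we restrict the groups instead. A group is called orderable if it has a total order which is invariant on both sides. Free groups, torsion-free nilpotent groups and fundamental groups of orientable surfaces are orderable.

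Our main result is Theorem \ref{conjugacy}: in characteristic zero, given two gradings $X$ and $Y$ of $\B$ by orderable groups, there is an automorphism $J$ of $\B$ such that $X$ and $JY$ have a common refinement. We infer in Theorem \ref{versal} that every finite connected $k$-category has a versal grading among the orderable ones. Its group does not depend on any presentation. Together with a finite group of automorphisms, which plays the role of a Weyl group, it classifies the Galois coverings with orderable group. In particular at most one of these coverings is simply connected.

For torsion-free abelian groups and $k$ algebraically closed, Theorem \ref{conjugacy} is a well known form of Borel's conjugacy of maximal tori -- see \cite{bo,elko}. The relation of tori with the first Hochschild cohomology and with the additive characters of fundamental groups is studied in \cite{fgm,brru}. These methods do not reach the commutator subgroup, since a grading by a non-abelian group is not given by an action of a group on $\B$. One cannot proceed by induction along a tower of infinite cyclic coverings either, because the statement is false for the group of the Klein bottle. The automorphism $J$ has to be constructed in a different way.

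We do so in three steps. In Section \ref{harmonic} we show that a complex vector space which is semisimple with respect to two unrelated gradings has a harmonic metric. The idea comes from the minimal vectors of Kempf and Ness \cite{kene} and from the harmonic metrics of Corlette and Simpson on local systems \cite{co,si}. In Section \ref{reduction} we use these metrics to reduce to the semisimple case, in analogy with Mostow's theorem on Levi subgroups \cite{mo}. Up to this point the groups are arbitrary. In Section \ref{conjugacy section} the orders turn the gradings into filtrations, and the isomorphism of the Zassenhaus lemma provides $J$. Associativity is never used, so the theorem holds for instance for Lie algebras as well.

In positive characteristic our result is weaker. For $k$ algebraically closed we prove it for residually torsion-free nilpotent groups, using tori which preserve the composition only up to scalars (Theorem \ref{nilpotent}). We do not know whether it holds there for all orderable groups.

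Section \ref{versal section} contains the consequences for gradings, coverings and presentations. In the last section we determine the versal grading of any monomial category and of the above algebras without universal covering. We also obtain a maximal orderable torus for any complex Hopf algebra. Finally we show that the conjugacy fails for every group in which roots are not unique.

\section{Compatible gradings}\label{compatible}

\subsection{Multilinear systems}

It will be useful to add structure to a category during the proofs, so we work in the following setting.

\begin{defi}\sf
A \textbf{system} $\E$ is a family $(E_i)_{i\in I}$ of finite dimensional $k$-vector spaces with a set of linear maps
$$m: E_{i_1}\otimes\dots\otimes E_{i_n}\to E_j\qquad (n\geq 1)$$
called \textbf{operations}. It is \textbf{finite} if there are finitely many spaces and operations. An \textbf{automorphism} is a family $J$ of invertible maps $J_i:E_i\to E_i$ such that $J_jm=m(J_{i_1}\otimes\dots\otimes J_{i_n})$ for each operation. A \textbf{grading} $X$ by a group $\Gamma(X)$ is a family of decompositions $E_i=\bigoplus_{s\in\Gamma(X)}X^sE_i$ such that for each operation
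$$m\left(X^{s_1}E_{i_1}\otimes\dots\otimes X^{s_n}E_{i_n}\right)\subset X^{s_1\cdots s_n}E_j.$$
The non-zero subspaces $X^sE_i$ are the \textbf{components} of $X$.
\end{defi}

A finite $k$-category $\B$ is a finite system, whose spaces are the spaces ${}_{b'}\B_b$ of morphisms from $b$ to $b'$ and whose operations are the compositions. Its gradings are the usual ones. Its automorphisms are the invertible $k$-functors which are the identity on objects.

An automorphism $J$ carries a grading $X$ to a grading $JX$ with components $J(X^sE_i)$. We say that $X$ \textbf{refines} $Y$ if each component of $X$ lies in a component of $Y$. Two gradings are \textbf{compatible} if the projections onto their components commute. In that case the subspaces $X^sE_i\cap Y^tE_i$ form a grading $X\wedge Y$ by $\Gamma(X)\times\Gamma(Y)$ which refines both. Conversely, gradings with a common refinement are compatible.

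We denote by $\E[Y]$ the system obtained by adding the projections of $Y$ to the operations. Its gradings are those of $\E$ which are compatible with $Y$, and its automorphisms are those of $\E$ which preserve each component of $Y$.

\subsection{Orderable groups}

A group is \textbf{orderable} if it has a total order such that $s<s'$ implies $asb<as'b$ for all $a$ and $b$. It is \textbf{residually torsion-free nilpotent} if it embeds in a direct product of torsion-free nilpotent groups. Both classes are closed under subgroups and arbitrary direct products; for the first one, well-order the factors and use the lexicographic order. The second class is contained in the first, and it contains the free groups by a theorem of Magnus. The group $\langle a,b\mid bab^{-1}=a^2\rangle$ and Thompson's group $F$ are orderable but not residually nilpotent. We refer to \cite{clro} for ordered groups.

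\section{Harmonic metrics}\label{harmonic}

In this section and the next one $G$ and $H$ are arbitrary groups.

\subsection{Pairs}

A \textbf{pair} is a finite dimensional vector space $E$ with two decompositions
$$E=\bigoplus_{s\in G}X^sE=\bigoplus_{t\in H}Y^tE$$
which are not assumed to be compatible. The projections are denoted $p_s$ and $q_t$. A linear map $f:E\to E'$ \textbf{preserves} $X$ if $f(X^sE)\subset X^sE'$ for all $s$, and it is a \textbf{map of pairs} if it preserves both $X$ and $Y$. A subpair is a subspace which is stable under all the $p_s$ and $q_t$. This defines \textbf{simple} pairs, and their direct sums are the \textbf{semisimple} ones.

The tensor product of two pairs is a pair, with $X^s(E\otimes E')=\bigoplus_{ab=s}X^aE\otimes X^bE'$ and similarly for $Y$. Two gradings of a system make each $E_i$ a pair and each operation a map of pairs.

Let $L(E,E')$ be the space of the sums $f+g$ where $f:E\to E'$ preserves $X$ and $g:E\to E'$ preserves $Y$. A linear map $f$ is \textbf{off-diagonal} if $p_sfp_s=0$ and $q_tfq_t=0$ for all $s$ and $t$.

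\begin{lem}\label{elementary}
\begin{enumerate}
\item A map $f:E'\to E$ is off-diagonal if and only if $\tr(fg)=0$ for all $g\in L(E,E')$.
\item The class of off-diagonal maps and the class of maps lying in the spaces $L$ are both stable under composition with maps of pairs and under tensor product with identity maps, on either side.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is clear using block matrices. In the second one, only the tensor product of an off-diagonal map $f:E\to E'$ with the identity of a pair $E''$ needs a comment. It sends $X^aE\otimes X^bE''$ into the sum of the $X^{a'}E'\otimes X^bE''$ with $a'\neq a$, and then $a'b\neq ab$. The same argument applies to $Y$ and to the other side.
\end{proof}

\subsection{Existence and adjoints}

In this subsection $k=\CC$. A \textbf{metric} is a positive definite Hermitian form, and $f^*$ denotes the adjoint of $f$.

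\begin{defi}\sf
A metric on a pair $E$ is \textbf{harmonic} if the decomposition $X$ is orthogonal and there is an off-diagonal self-adjoint map $\xi:E\to E$ such that the decomposition $e^{\xi}Y$ is orthogonal.
\end{defi}

\begin{pro}\label{existence}
Orthogonal sums and tensor products of harmonic metrics are harmonic. Every semisimple pair has a harmonic metric.
\end{pro}

\begin{proof}
For a sum we use $\xi\oplus\xi'$. For a tensor product we use $\xi\otimes1+1\otimes\xi'$, which is off-diagonal by Lemma \ref{elementary} and has exponential $e^\xi\otimes e^{\xi'}$. It remains to consider a simple pair $E$.

Let $M_X$ and $M_Y$ be the sets of metrics for which $X$, respectively $Y$, is orthogonal. Given two metrics we write $h'(v,w)=h(Av,w)$, where $A$ is positive and self-adjoint for $h$, and we set
$$\delta(h,h')=\tr\left((\log A)^2\right).$$
This number is unchanged when the same invertible map is applied to both metrics.

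We claim that $\delta$ attains its infimum on $M_X\times M_Y$. Along a minimizing sequence $(h_n,h'_n)$ there is a constant $c$ such that $c^{-1}h_n\leq h'_n\leq ch_n$. Multiplying $h_n$ and $h'_n$ by the same scalar, we may assume that $h_n$ has length one for a fixed norm on Hermitian forms. A subsequence converges to positive semidefinite forms $(h,h')$ with $h\neq0$ and $c^{-1}h\leq h'\leq ch$. These forms have the same kernel. The kernel of $h$ is stable under the $p_s$ and the kernel of $h'$ is stable under the $q_t$, so it is a proper subpair. Hence it is zero, and $(h,h')\in M_X\times M_Y$ is a minimum.

Let $a:E\to E$ preserve $X$ or $Y$, and for $r$ real put $h'_r(v,w)=h'(e^{ra}v,e^{ra}w)$. Define $h_r$ in the same way. If $a$ preserves $Y$ then $h'_r\in M_Y$. If $a$ preserves $X$ then $\delta(h,h'_r)=\delta(h_{-r},h')$ and $h_{-r}\in M_X$. In both cases $\delta(h,h'_r)$ is minimal at $r=0$. The operator attached to $(h,h'_r)$ is $A_r=e^{ra^*}Ae^{ra}$, adjoints being taken for $h$. For an analytic function $g$ the derivative of $\tr g(A_r)$ is $\tr(g'(A_r)\dot A_r)$, therefore
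$$0=2\tr\left((\log A)A^{-1}(a^*A+Aa)\right)=4\,\mathsf{Re}\tr(a\log A).$$
Replacing $a$ by $\sqrt{-1}\,a$ we obtain $\tr(a\log A)=0$. By Lemma \ref{elementary} the self-adjoint map $\xi=\frac12\log A$ is off-diagonal. Since $h'(v,w)=h(e^\xi v,e^\xi w)$, the decomposition $e^\xi Y$ is orthogonal for $h$.
\end{proof}

\begin{pro}\label{adjoint}
Let $E$ and $E'$ be pairs with harmonic metrics. If $f:E\to E'$ is a map of pairs, then so is $f^*$.
\end{pro}

\begin{proof}
Let $\xi$ and $\xi'$ be as in the definition. The operator $g\mapsto\xi'g-g\xi$ on $\Hom(E,E')$ is self-adjoint for the norm $\|g\|^2=\tr(g^*g)$. Let $f=\sum_\lambda f^\lambda$ be the decomposition according to its real eigenvalues. For $r$ real we put $f_r=e^{r\xi'}fe^{-r\xi}$ and
$$\varphi(r)=\|f_r\|^2=\sum_\lambda e^{2\lambda r}\|f^\lambda\|^2 .$$
Then
$$\varphi'(r)=2\tr(\xi'f_rf_r^*)-2\tr(\xi f_r^*f_r).$$
The map $f_0=f$ preserves $X$, and so does $f^*$ because $X$ is orthogonal. Since $\xi$ and $\xi'$ are off-diagonal, $\varphi'(0)=0$. Similarly $f_1$ and $f_1^*$ preserve the orthogonal decompositions $e^\xi Y$ and $e^{\xi'}Y$. The diagonal blocks of $\xi=e^\xi\xi e^{-\xi}$ with respect to $e^\xi Y$ are zero, and likewise for $\xi'$. Hence $\varphi'(1)=0$.

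The function $\varphi$ is strictly convex unless $f^\lambda=0$ for all $\lambda\neq0$. We infer that $\xi'f=f\xi$, so $f_1=f$ and $f^*=e^{-\xi}f_1^*e^{\xi'}$. The latter map preserves $Y$.
\end{proof}

\section{Reduction to semisimple pairs}\label{reduction}

In this section $k$ is a subfield of $\CC$. We first record what will be needed from the metrics.

\begin{lem}\label{projections}
Consider a family of semisimple pairs over $k$, and let $\T$ be the family of their finite tensor products. There are $k$-linear projections
$$P:\Hom(E,E')\to L(E,E')\qquad(E,E'\in\T)$$
such that $P(f\otimes1)=P(f)\otimes1$, $P(1\otimes f)=1\otimes P(f)$ and $P(afb)=aP(f)b$ whenever $a$ and $b$ are maps of pairs between members of $\T$.
\end{lem}

\begin{proof}
Assume first that $k=\CC$. We choose a harmonic metric on each given pair, and the product metrics on the members of $\T$. Let $P$ be the orthogonal projection for the form $\tr(f^*g)$. Its kernel consists of the maps $f$ such that $f^*$ is off-diagonal. By Lemma \ref{elementary} and Proposition \ref{adjoint}, both the images and the kernels of the projections are stable under $f\mapsto f\otimes1$, $f\mapsto1\otimes f$ and $f\mapsto afb$. The formulas follow.

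In general, a pair is semisimple if and only if the algebra of endomorphisms generated by its projections is semisimple. In characteristic zero this is preserved by extension of scalars, so we have projections $P_\CC$ over $\CC$. We choose a $k$-linear map $\varepsilon:\CC\to k$ with $\varepsilon(1)=1$. The restriction of $(1\otimes\varepsilon)P_\CC$ to $\Hom(E,E')\subset\Hom(E,E')\otimes_k\CC$ has the required properties.
\end{proof}

\begin{thm}\label{levi}
Let $X$ and $Y$ be gradings of a system over $k\subset\CC$ by arbitrary groups. There is an automorphism $J$ such that all the pairs $(E_i,X,JY)$ are semisimple.
\end{thm}

\begin{proof}
For each pair $E=E_i$ we choose a composition series $E=E^0\supset E^1\supset\cdots$ and we consider the semisimple pair $\overline E=\bigoplus_dE^d/E^{d+1}$, with decompositions $\overline X$ and $\overline Y$. Let $P$ be the projections of Lemma \ref{projections} for the family $(\overline E_i)$.

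We give weight $d$ to $E^d/E^{d+1}$, and weights are added in tensor products. For a linear map $f$ between tensor products of the $\overline E_i$, let $f_d$ be its part which raises the weight by $d\in\mathbb Z$. The projections onto the weight spaces are maps of pairs. Hence $P(f_d)=P(f)_d$, and if $f$ preserves $\overline X$ or $\overline Y$ then so does $f_d$.

There are splittings $\sigma_X,\sigma_Y:\overline E\to E$ of the series which carry $\overline X$ to $X$ and $\overline Y$ to $Y$ respectively. Then $\sigma_X^{-1}\sigma_Y=e^\alpha$, where $\alpha$ only has parts of positive weight. We claim that the splittings can be chosen so that
\begin{equation}\label{gauge}
P(\alpha)=0.
\end{equation}
Indeed, let $d>0$ be the least weight in $P(\alpha)$. We write $P(\alpha)_d=a+b$, where $a$ and $b$ have weight $d$ and preserve $\overline X$ and $\overline Y$ respectively. Replacing the splittings by $\sigma_Xe^a$ and $\sigma_Ye^{-b}$ replaces $\alpha$ by $\log(e^{-a}e^\alpha e^{-b})$, which equals $\alpha-a-b$ up to terms of weight greater than $d$. The new $P(\alpha)$ has no part of weight at most $d$, and the claim follows after finitely many steps.

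We identify $E_i$ with $\overline E_i$ through $\sigma_X$, so that $X=\overline X$ and $Y=e^{\alpha_i}\overline Y$ on $E_i$. It suffices to prove that $J=(e^{-\alpha_i})_i$ is an automorphism. Let $m:T=E_{i_1}\otimes\dots\otimes E_{i_n}\to E_j$ be an operation, and let
$$\alpha_T=\sum_{l=1}^n1\otimes\dots\otimes\alpha_{i_l}\otimes\dots\otimes1.$$
By \eqref{gauge} we have $P(\alpha_T)=0$. The operator $Df=f\alpha_T-\alpha_jf$ on $\Hom(T,E_j)$ strictly raises weights, and we have to show that $Dm=0$. We know that $m$ preserves $\overline X$, and that $e^Dm=e^{-\alpha_j}me^{\alpha_T}$ preserves $\overline Y$.

Assume $Dm\neq0$ and let $d$ be its least weight. From $e^Dm-m=Dm+\frac12D^2m+\cdots$ we obtain
$$(e^Dm)_c=m_c\ \mbox{ for }c<d,\qquad\qquad(Dm)_d=(e^Dm)_d-m_d.$$
The first equality shows that $m'=\sum_{c<d}m_c$ preserves both $\overline X$ and $\overline Y$. Consequently
$$P(Dm')=m'P(\alpha_T)-P(\alpha_j)m'=0.$$
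The second equality shows that $(Dm)_d$ lies in the image of $P$. Moreover $(Dm)_d=(Dm')_d$ since $D$ raises weights. Therefore $(Dm)_d=P(Dm')_d=0$, a contradiction.
\end{proof}

\section{Conjugacy of gradings}\label{conjugacy section}

\subsection{Orderable groups in characteristic zero}

We now fix two-sided invariant orders on $G$ and $H$. A pair $E$ has two filtrations, given by $X^{\leq s}=\bigoplus_{a\leq s}X^aE$ and $Y^{\leq t}=\bigoplus_{b\leq t}Y^bE$. We use $X^{<s}$ and $Y^{<t}$ in the same way. We set
$$E^{s,t}=X^{\leq s}\cap Y^{\leq t},\qquad F^tE=\bigoplus_{s\in G}p_s(E^{s,t}),\qquad F^{<t}E=\sum_{b<t}F^bE.$$
Thus $F$ is the filtration induced by $Y$ on the quotients $X^{\leq s}/X^{<s}\simeq X^sE$. Maps of pairs preserve $F$.

\begin{lem}\label{tensor filtration}
For any two pairs, $F^t(E\otimes E')=\sum_{bb'\leq t}F^bE\otimes F^{b'}E'$.
\end{lem}

\begin{proof}
Two finite filtrations of a vector space have a common adapted basis. So $E$ has a basis $(e_\nu)$ with labels $(s_\nu,t_\nu)\in G\times H$ such that $X^{\leq s}$ is spanned by the $e_\nu$ with $s_\nu\leq s$, and $Y^{\leq t}$ by those with $t_\nu\leq t$. The leading terms $p_{s_\nu}e_\nu$ form a basis of $E$, and $F^tE$ is spanned by those with $t_\nu\leq t$.

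Let $(e'_\kappa)$ be such a basis of $E'$. Since the order of $G$ is invariant on both sides, $e_\nu\otimes e'_\kappa$ is the sum of $p_{s_\nu}e_\nu\otimes p_{s'_\kappa}e'_\kappa$ and of terms of $X$-degree less than $s_\nu s'_\kappa$. The same holds for $Y$. Hence the $e_\nu\otimes e'_\kappa$ form an adapted basis with labels $(s_\nu s'_\kappa,t_\nu t'_\kappa)$, whose leading terms are the products of the leading terms. The formula follows.
\end{proof}

\begin{pro}\label{splitting}
Let $\E$ be a finite system over a subfield $k$ of $\CC$, or any system over $k=\CC$. Let $X$ and $Y$ be gradings by $G$ and $H$ such that all the pairs $E_i$ are semisimple. There is a grading $Y'$ of $\E$ by $H$ which is compatible with $X$ and verifies $Y'^{\leq t}=F^t$ for all $t$.
\end{pro}

\begin{proof}
Assume first that $k=\CC$. We choose harmonic metrics on the $E_i$ and we put
\begin{equation}\label{orthogonal}
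Y'^t=F^t\cap(F^{<t})^\perp.
\end{equation}
This decomposition is compatible with $X$, since the $p_s$ are self-adjoint and preserve $F$. On a tensor product of spaces $E_i$ the product of the decompositions $Y'$ is orthogonal, and it splits $F$ by Lemma \ref{tensor filtration}. So it is given again by \eqref{orthogonal}. Let $m$ be an operation. By Propositions \ref{existence} and \ref{adjoint} both $m$ and $m^*$ are maps of pairs, hence they preserve $F$. Then $m$ preserves $F^t$ and $(F^{<t})^\perp$, which proves that $Y'$ is a grading.

Assume now that $\E$ is finite and $k\subset\CC$. We choose over $k$ a decomposition $Y_0$ of each $E_i$ which splits $F$ and is compatible with $X$. Let $\mathbf U$ be the unipotent algebraic $k$-group of the families $(u_i)$ which preserve $X$ and verify $(u_i-1)F^t\subset F^{<t}$. Over any extension of $k$, the splittings of $F$ which are compatible with $X$ are the $uY_0$ where $u$ is a point of $\mathbf U$.

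Let $\mathbf m$ be the tuple of the operations, and let $\mathbf m_0$ be the tuple of their diagonal parts with respect to $Y_0$. The group $\mathbf U$ acts on such tuples by transport of structure. The operations preserve $F$, so the diagonal part of $u^{-1}\cdot\mathbf m$ is $\mathbf m_0$ for every $u$. Hence $uY_0$ is a grading if and only if $u\cdot\mathbf m_0=\mathbf m$. By the first case this equation has a solution over $\CC$. It therefore defines a torsor under the stabilizer of $\mathbf m_0$, which is a unipotent $k$-group. In characteristic zero such a group is connected and all its torsors have a rational point \cite[III.2.1, Proposition 6]{se}.
\end{proof}

\begin{thm}\label{conjugacy}
Let $\E$ be a finite system over a field of characteristic zero, for instance a finite $k$-category, or any system over $\CC$. Let $X$ and $Y$ be gradings of $\E$ by orderable groups. There is an automorphism $J$ of $\E$ such that $X$ and $JY$ are compatible.
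\end{thm}

\begin{proof}
A finite system with two gradings is defined over a finitely generated subfield of $k$, and this subfield embeds in $\CC$. So we may assume $k\subset\CC$. By Theorem \ref{levi} we may also assume that the pairs $E_i$ are semisimple.

Let $Y'$ be given by Proposition \ref{splitting}, and let $X'$ be given by the same proposition with the roles of $X$ and $Y$ exchanged. We obtain two gradings of $\E$ by $G\times H$, namely
$$Z=X\wedge Y'\qquad\mbox{and}\qquad Z'=X'\wedge Y.$$
We will construct an automorphism $J$ such that $JZ'=Z$. Then $JY=Y'$, which is compatible with $X$.

Let $E$ be one of the spaces and let $\lambda_{s,t}:E^{s,t}\to Z^{(s,t)}E$ be the restriction of the projection. It is surjective, since $Z^{(s,t)}E\subset X^sE\cap F^tE=p_s(E^{s,t})$. A vector $v\in E^{s,t}$ is in its kernel if and only if $p_sv\in F^{<t}E$, that is, if and only if $p_sv=p_sw$ for some $w\in X^{\leq s}\cap Y^{<t}$. Hence
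\begin{equation}\label{zassenhaus}
\Ker\lambda_{s,t}=\left(X^{<s}\cap Y^{\leq t}\right)+\left(X^{\leq s}\cap Y^{<t}\right).
\end{equation}

For $v\in E^{s,t}$, the difference $v-\lambda_{s,t}v$ only involves $Z$-degrees which are lexicographically smaller than $(s,t)$. The lexicographic order is invariant on both sides and $Z$ is a grading. Consequently, for an operation $m$ and vectors $v_l\in E_{i_l}^{s_l,t_l}$, we have
\begin{equation}\label{multiplicative}
\lambda_{s,t}\,m(v_1\otimes\dots\otimes v_n)=m(\lambda_{s_1,t_1}v_1\otimes\dots\otimes\lambda_{s_n,t_n}v_n),
\end{equation}
where $s=s_1\cdots s_n$ and $t=t_1\cdots t_n$. The left hand side is defined because $m(v_1\otimes\dots\otimes v_n)$ lies in $E_j^{s,t}$.

Exchanging $X$ and $Y$ we get surjective maps $\lambda'_{s,t}:E^{s,t}\to Z'^{(s,t)}E$ which verify \eqref{multiplicative}. They have the same kernels, since \eqref{zassenhaus} is symmetric. Hence there is a unique invertible linear map $J$ of $E$ such that $J\lambda'_{s,t}=\lambda_{s,t}$ for all $s$ and $t$. It carries $Z'$ to $Z$, and the two versions of \eqref{multiplicative} show that these maps commute with the operations.
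\end{proof}

\subsection{Nilpotent groups in any characteristic}

\begin{thm}\label{nilpotent}
Let $\E$ be a finite system over an algebraically closed field. Let $X$ and $Y$ be gradings of $\E$ by residually torsion-free nilpotent groups. There is an automorphism $J$ of $\E$ such that $X$ and $JY$ are compatible.
\end{thm}

\begin{proof}
Only finitely many degrees occur, and they remain distinct in some torsion-free nilpotent quotient. Without changing the components, we may thus assume that the groups $G$ and $H$ are finitely generated, torsion-free and nilpotent. We use induction on the sum of their Hirsch lengths, for all finite systems at once. There is nothing to prove if one of the groups is trivial.

Otherwise $G$ has an infinite cyclic central subgroup $\langle c\rangle$ with torsion-free quotient $\overline G$. Let $\overline X$ be the induced grading by $\overline G$, and define $\overline Y$ in the same way. By induction, after moving $Y$ by an automorphism, $X$ and $\overline Y$ are compatible. Then $\overline X$ and $Y$ are gradings of $\E[\overline Y]$. By induction again we can move $Y$, without changing $\overline Y$, so that it becomes compatible with $\overline X$. Now both $X$ and $Y$ are compatible with $Z=\overline X\wedge\overline Y$.

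We call a block a non-zero restriction of an operation to a tensor product of components of $Z$. Let $N$ be the number of blocks. We choose a set-theoretic section $\sigma:\overline G\to G$ and we write $s=\sigma(\overline s)c^{\nu(s)}$. For $z\in k^*$ let $x(z)$ act on $X^sE_i$ as the scalar $z^{\nu(s)}$. Since $c$ is central, the integer
$$\nu(s_1\cdots s_n)-\nu(s_1)-\dots-\nu(s_n)$$
only depends on $\overline s_1,\dots,\overline s_n$. Hence $x(z)$ preserves the components of $Z$ and, acting by transport of structure, multiplies each block by a scalar. We define $y(z)$ from $Y$ in the same way.

The subgroup $\mathbf G$ of $\prod_iGL(E_i)$ generated by $x(k^*)$ and $y(k^*)$ is closed and connected \cite[2.2]{bo}. Its action on the blocks defines a homomorphism $\chi:\mathbf G\to(k^*)^N$ whose kernel consists of automorphisms of $\E$. Let $\mathbf T$ be a maximal torus of $\mathbf G$ containing $x(k^*)$. Maximal tori are conjugate \cite[11.3]{bo}, so $gy(k^*)g^{-1}\subset\mathbf T$ for some $g\in\mathbf G$. The image of a maximal torus is a maximal torus of the image \cite[11.14]{bo}, so $\chi(\mathbf T)=\chi(\mathbf G)$. We can therefore choose $\tau\in\mathbf T$ such that $J=\tau g$ lies in the kernel of $\chi$.

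The automorphism $J$ preserves the components of $Z$, and $Jy(k^*)J^{-1}$ commutes with $x(k^*)$. On each component of $Z$ the weight spaces of these two tori are the decompositions induced by $JY$ and by $X$. Hence $X$ and $JY$ are compatible.
\end{proof}

\section{Versal gradings}\label{versal section}

In this section $\B$ is a finite connected $k$-category with a base object $b_0$, and we are in one of the following situations:
\begin{itemize}
\item $k$ has characteristic zero and $\K$ is the class of orderable groups;
\item $k$ is algebraically closed and $\K$ is the class of residually torsion-free nilpotent groups.
\end{itemize}
A \textbf{$\K$-grading} is a grading by a group in $\K$. Since $\K$ is closed under subgroups and products, any group $\Gamma$ has a largest quotient $\Gamma_\K$ in $\K$, through which all its homomorphisms to groups in $\K$ factor.

\subsection{Morphisms of gradings}

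We recall some definitions from \cite[Section 2]{CRS}. A \textbf{homogeneous walk} is a concatenation $w=f_n^{\epsilon_n}\cdots f_1^{\epsilon_1}$ of non-zero homogeneous morphisms and of their formal inverses. Its degree is $\deg_Xw=(\deg_Xf_n)^{\epsilon_n}\cdots(\deg_Xf_1)^{\epsilon_1}$. The grading is \textbf{connected} if each element of $\Gamma(X)$ is the degree of a closed homogeneous walk at $b_0$.

A \textbf{morphism} $\mu:X\to Y$ of connected gradings is a homomorphism $\Gamma(X)\to\Gamma(Y)$ for which there is an automorphism $J$ of $\B$ such that $JX$ refines $Y$ and
$$\deg_YJ(w)=\mu(\deg_Xw)$$
for all closed $X$-homogeneous walks $w$ at $b_0$. We say that $J$ \textbf{induces} $\mu$. A normal subgroup $N$ of $\Gamma(X)$ provides a quotient grading $X/N$ by $\Gamma(X)/N$, and a morphism $X\to X/N$. We denote by $X_\K$ the quotient with group $\Gamma(X)_\K$.

\begin{lem}\label{quotient}
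A morphism $\mu:X\to Y$ of connected gradings is surjective, and it provides an isomorphism of gradings $X/\Ker\mu\simeq Y$.
\end{lem}

\begin{proof}
Let $J$ induce $\mu$. In a $Y$-homogeneous walk we can replace each morphism by one of its non-zero $JX$-homogeneous parts without changing the $Y$-degree. Hence $\mu$ is surjective.

Let $f$ and $f'$ be parallel $X$-homogeneous morphisms and let $v$ be an $X$-homogeneous walk from $b_0$ to their source. The closed walk $v^{-1}f'^{-1}fv$ shows that $f$ and $f'$ have the same degree for $X/\Ker\mu$ if and only if $J(f)$ and $J(f')$ have the same $Y$-degree. So $J$ maps the components of $X/\Ker\mu$ onto those of $Y$, and $J$ and $J^{-1}$ induce mutually inverse morphisms.
\end{proof}

\subsection{Existence and uniqueness}

A $\K$-grading is \textbf{fine} if every $\K$-grading which refines it has the same components. Fine $\K$-gradings exist since $\B$ is finite. If a fine $\K$-grading $X$ is compatible with a $\K$-grading $Y$, then $X\wedge Y$ has the same components as $X$, so $X$ refines $Y$.

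\begin{thm}\label{versal}
There is a connected $\K$-grading $V$ of $\B$ with the following properties.
\begin{enumerate}
\item For each connected $\K$-grading $Y$ there is a morphism $V\to Y$.
\item The morphisms $V\to V$ form a finite group $\W$, which acts transitively on the set of morphisms $V\to Y$ for each such $Y$.
\item Any connected $\K$-grading with the first property is isomorphic to $V$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be any fine $\K$-grading. Consider the groupoid on the objects of $\B$ with a generator $[C]:b\to b'$ for each component $C\subset{}_{b'}\B_b$ of $X$, and a relation $[C'][C]=[C'']$ whenever $0\neq C'C\subset C''$. Its arrows are the classes $[w]$ of the homogeneous walks. Let $\Gamma$ be its group at $b_0$. If $X$ refines a $\K$-grading $Y$, then $[w]\mapsto\deg_Yw$ is well defined and gives a homomorphism
\begin{equation}\label{degree map}
\Gamma_\K\to\Gamma(Y).
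\end{equation}

We choose homogeneous walks $v_b$ from $b_0$ to each object $b$, with $[v_{b_0}]=1$. Giving to $C$ the degree $[v_{b'}]^{-1}[C][v_b]\in\Gamma_\K$ defines a $\K$-grading $V$. The degree of a closed $X$-homogeneous walk at $b_0$ is its class, so $V$ is connected. By \eqref{degree map} for $Y=X$, distinct parallel components of $X$ have distinct $V$-degrees. Hence $V$ has the same components as $X$, and it is fine.

Let $Y$ be a connected $\K$-grading. By Theorem \ref{conjugacy} or Theorem \ref{nilpotent} there is an automorphism $J$ such that $V$ is compatible with $J^{-1}Y$, hence refines it. The map \eqref{degree map} for $J^{-1}Y$ is a morphism $V\to Y$ induced by $J$. This proves the first property.

If $JV$ refines $V$, then $J$ permutes the components of $V$, since both gradings have the same number of them. Conversely, an automorphism which permutes the components acts on the groupoid. It thus induces an automorphism of $V$, which only depends on the permutation. So $\W$ is a finite group.

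Let $\mu,\mu':V\to Y$ be induced by $J$ and $J'$. Then $JV$ and $J'V$ are gradings of the system $\B[Y]$. Applying the conjugacy theorem to this system, we obtain an automorphism $J''$ which preserves each component of $Y$ and such that $JV$ and $J''J'V$ are compatible. Both are fine, so they have the same components. Hence $J^{-1}J''J'$ induces an element $\omega\in\W$. For a closed homogeneous walk $w$ at $b_0$ we have
$$\mu\omega(\deg_Vw)=\deg_YJ''J'(w)=\deg_YJ'(w)=\mu'(\deg_Vw),$$
that is, $\mu\omega=\mu'$.

Finally, if $V'$ has the first property there are morphisms $\mu:V\to V'$ and $\mu':V'\to V$. Since $\mu'\mu\in\W$, the map $\mu$ is injective. By Lemma \ref{quotient} it is an isomorphism of gradings.
\end{proof}

We call $V$ the \textbf{$\K$-versal grading} of $\B$. The proof shows that its group is finitely generated, and that it can be read off from any fine $\K$-grading.

\begin{rem}\label{above}\sf
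Let $X$ be a connected grading by an arbitrary group, with a morphism $X\to V$. By Lemma \ref{quotient} this morphism factors through $X_\K$, so $X_\K\simeq V$ by the third property. For instance, if $\B$ is Schurian generated it has a universal grading by its intrinsic fundamental group \cite[Section 5]{CRS}, and $\Gamma(V)$ is the largest quotient of this group in $\K$.
\end{rem}

The fundamental grading group of \cite{CRS} consists of the families $(\gamma_Y)_Y$ with $\gamma_Y\in\Gamma(Y)$ which are \textbf{coherent}, in the sense that $\mu(\gamma_Y)=\gamma_{Y'}$ for all morphisms $\mu:Y\to Y'$. Its analogue for $\K$-gradings can now be computed for every $\B$.

\begin{cor}
The group of coherent families indexed by the connected $\K$-gradings is isomorphic to the subgroup $\Fix(V)$ of the elements of $\Gamma(V)$ fixed by $\W$.
\end{cor}

\begin{proof}
A coherent family is determined by $\gamma_V$, which is fixed by $\W$. Conversely let $\gamma\in\Fix(V)$. By transitivity, $\gamma_Y=\mu(\gamma)$ does not depend on the choice of $\mu:V\to Y$. Hence this family is coherent.
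\end{proof}

\subsection{Coverings and presentations}

A connected grading $X$ has a smash product $\B\#X$, which is a connected Galois covering of $\B$ with group $\Gamma(X)$. Every connected Galois covering is isomorphic to one of these, and isomorphisms of coverings correspond to isomorphisms of gradings -- see \cite{CM} and \cite[Sections 3 and 4]{CRS}. As in the latter paper, isomorphisms of coverings are allowed to lie over an automorphism of $\B$. For a normal subgroup $N$, the functor $\B\#X\to\B\#(X/N)$ is the quotient by $N$. A category is \textbf{simply connected} if it has no non-trivial connected Galois covering.

\begin{cor}\label{coverings}
The assignment $N\mapsto(\B\#V)/N$ gives a bijection from the $\W$-orbits of normal subgroups $N$ of $\Gamma(V)$ with quotient in $\K$ to the isomorphism classes of connected Galois coverings of $\B$ with group in $\K$. If one of these coverings is simply connected, then it is isomorphic to $\B\#V$.
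\end{cor}

\begin{proof}
Let $Y$ be a connected $\K$-grading. By Theorem \ref{versal} the kernels of the morphisms $V\to Y$ form a single $\W$-orbit, which only depends on the isomorphism class of $Y$. By Lemma \ref{quotient} this provides the inverse bijection. If $(\B\#V)/N$ is simply connected, its Galois covering $\B\#V$ is trivial and $N=1$.
\end{proof}

Let $Q$ be a finite connected quiver. An admissible presentation $\B\simeq kQ/I$ provides a connected grading $X_I$ by the fundamental group $\pi_1(Q,I)$ of the presentation. The identity of $\B$ induces a morphism from $X_I$ to every connected grading for which the arrows are homogeneous, because the paths in a minimal relation then have the same degree -- see \cite{gr,MP}.

The next result is a counterpart of \cite[Theorem 1]{le1} with no hypothesis on the quiver. Recall that the groups $\pi_1(Q,I)$ themselves need not have a largest member -- see \cite[Section 1]{brru}.

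\begin{cor}\label{presentation}
Assume that $\B$ has an admissible presentation with quiver $Q$. Then it has an admissible presentation $kQ/I_0$ such that $V\simeq(X_{I_0})_\K$. The group $\pi_1(Q,I_0)_\K$ maps onto $\pi_1(Q,I)_\K$ for every admissible presentation $\B\simeq kQ/I$.
\end{cor}

\begin{proof}
We order $\Gamma(V)$. Let $R$ be the radical of $\B$, and let $R'$ be spanned by the homogeneous parts of highest degree of the morphisms in $R$. A composition of highest parts is either zero or the highest part of the composition. So $R'$ is a nilpotent ideal, and $R'\subset R$. Both have the same dimension, hence $R=R'$ is homogeneous, and so is $R^2$.

We can therefore choose the arrows homogeneous. This gives a presentation $kQ/I_0$ and a morphism $X_{I_0}\to V$, and Remark \ref{above} applies. For any other presentation there is a morphism $V\to(X_I)_\K$, which is surjective.
\end{proof}

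\section{Examples}

In the first two examples $k$ and $\K$ are as in Section \ref{versal section}. The third one uses infinite systems, and the last one concerns the hypothesis on the groups.

\subsection{Monomial categories}

Let $\B=kQ/I$, where $Q$ is a finite connected quiver and $I$ is an admissible ideal generated by paths. Multiple arrows, loops and oriented cycles are allowed; the case without them is treated in \cite{le2}.

\begin{pro}
The $\K$-versal grading of $\B$ is $X_I$, and its group is the fundamental group $\pi_1(Q)$ of the underlying graph.
\end{pro}

\begin{proof}
The group $\pi_1(Q,I)=\pi_1(Q)$ is free, so it lies in $\K$ and there is a surjective morphism $\mu:V\to X_I$. By Corollary \ref{presentation} the group $\Gamma(V)$ is in turn a quotient of $\pi_1(Q)$. A surjective endomorphism of a free group of finite rank is injective, hence $\mu$ is an isomorphism.
\end{proof}

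In particular every Galois covering of $\B$ with group in $\K$ comes from a covering of the graph, and is again monomial. For the Kronecker category $\Gamma(V)$ is infinite cyclic and $\W$ has order two, in agreement with \cite[Section 6.2]{CRS}.

\subsection{Matrix algebras and truncated polynomials}

We regard $M_n(k)$ as a category with one object. Consider its grading by a free group given by $\deg e_{ij}=s_is_j^{-1}$, see \cite{CRS10}. The components are the lines $ke_{ij}$ for $i\neq j$ and the diagonal subalgebra. For a grading of a finite dimensional algebra by a torsion-free group, homogeneous elements of non-trivial degree are nilpotent. So the diagonal cannot be refined, and the grading is fine. The group in the proof of Theorem \ref{versal} has generators $g_{ij}$ and relations $g_{ij}g_{jl}=g_{il}$, hence $\Gamma(V)$ is free of rank $n-1$.

Similarly, the grading of $k[x]/(x^n)$ by the powers of $x$ is fine, and $\Gamma(V)$ is infinite cyclic for $n\geq2$. This includes the case where $n$ is the characteristic of $k$.

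\subsection{Hopf algebras}

The quotients of a Hopf algebra $\mathcal H$ which are group algebras play the role of tori, and in general there is no single maximal one -- see \cite{bapa}. A character $\chi$ of $\mathcal H$ defines a \textbf{coinner} automorphism $x\mapsto\sum\chi(x_{(1)})\,x_{(2)}\,\chi(Sx_{(3)})$.

\begin{pro}
Let $\mathcal H$ be a Hopf algebra over $\CC$. There are an orderable group $\Gamma$ and a surjective Hopf map $\rho:\mathcal H\to\CC\Gamma$ with the following property. For each Hopf map $\varphi:\mathcal H\to\CC G$ with $G$ orderable, there is a coinner automorphism $\theta$ such that $\varphi\theta$ factors through $\rho$.
\end{pro}

\begin{proof}
Consider the system whose spaces are representatives of the finite dimensional comodules, and whose operations are all the comodule maps $E\to E''$ and $E\otimes E'\to E''$. By Tannaka reconstruction \cite{jost} its gradings by a group $G$ are the Hopf maps $\mathcal H\to\CC G$. Its automorphisms are the characters of $\mathcal H$, which act on these maps through coinner automorphisms.

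A chain of gradings by orderable groups, ordered by refinement, has a finest member on each space. So it has a common refinement, graded by the product of the groups. By Zorn's lemma there is a grading $X$ which is fine among the orderable ones. Let $\rho:\mathcal H\to\CC\Gamma$ be the corresponding map. Its image is the algebra of a subgroup, so we may assume it is surjective.

Let $Y$ correspond to $\varphi$. By Theorem \ref{conjugacy}, $X$ refines $JY$ for some $J$. Considering direct sums of comodules, we see that the $JY$-degree of a component $X^sE$ only depends on $s$. Considering tensor products, we see that this defines a homomorphism $\Gamma\to G$. It gives the required factorization.
\end{proof}

\subsection{Groups without unique roots}

In an orderable group $a^n=b^n$ with $n\geq1$ implies $a=b$. This property is necessary for our results.

\begin{pro}
Let $G$ be generated by two distinct elements $a$ and $b$ such that $a^n=b^n$ for some $n\geq2$. There is a finite $\CC$-category with a connected grading $X$ by $G$ and a connected grading $Y$ by $\mathbb Z$, such that $X$ is not compatible with $JY$ for any automorphism $J$. In particular no connected grading has morphisms to both $X$ and $Y$.
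\end{pro}

\begin{proof}
We take $n$ minimal. Consider the quiver with vertices $x,y,x',y'$ and arrows
$$v_i:x\to y,\qquad v'_i:x'\to y',\qquad\alpha_0,\alpha_1:y\to y',\qquad\beta_0,\beta_1:x\to x',$$
where $i\in\mathbb Z/n$. Let $\B$ be given by the relations
$$\alpha_0v_i=v'_i\beta_0,\qquad\alpha_1v_i=v'_{i+1}\beta_1.$$
We define $X$ by giving degree $a^ib^{-i}$ to $v_i$ and $v'_i$, degree $1$ to $\alpha_0$ and $\beta_0$, degree $a$ to $\alpha_1$ and degree $b$ to $\beta_1$. The relations are homogeneous and $X$ is connected. The $v_i$ have distinct degrees since $n$ is minimal.

Let $R$ be the linear map $v_i\mapsto v_{i+1}$, and extend $v_i\mapsto v'_i$ linearly. The map $R$ has $n$ distinct eigenvalues, with eigenvectors $w_0,\dots,w_{n-1}$. We define $Y$ by giving degree $j$ to $w_j$ and $w'_j$, and degree $0$ to the arrows $\alpha$ and $\beta$. This is a connected grading as well.

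For $v\in{}_y\B_x$ we have
$$(c_0\alpha_0+c_1\alpha_1)v=c_0\,v'\beta_0+c_1\,(Rv)'\beta_1$$
in ${}_{y'}\B_x\simeq{}_{y'}\B_{x'}\otimes{}_{x'}\B_x$. This morphism factors through $x'$ if and only if $c_0v$ and $c_1Rv$ are linearly dependent. Hence $v\neq0$ is an eigenvector of $R$ if and only if $\alpha v$ factors through $x'$ for every $\alpha\in{}_{y'}\B_y$. This condition is invariant under automorphisms. Therefore the components of $JY$ in ${}_y\B_x$ are the lines $\CC w_j$ for any $J$, while those of $X$ are the lines $\CC v_i$. Two different decompositions into lines are not compatible.
\end{proof}

Taking $b=1$ gives the finite cyclic groups. Taking $G=\langle a,b\mid a^2=b^2\rangle$ gives the group of the Klein bottle, which is an extension of $\mathbb Z$ by $\mathbb Z$. Hence Theorems \ref{conjugacy} and \ref{versal} do not extend to torsion-free groups, nor to groups with an order which is invariant on one side only.

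\end{document}
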